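\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\entsft}{\mathcal{E}_{\mathrm{SFT}}}
\newcommand{\act}{\curvearrowright}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\md}{mid}

\title{The computable numbers are the entropies of the\\ subshifts of finite type on an amenable group}
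\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated amenable group with decidable word problem on which the topological entropies of subshifts of finite type (SFTs) are exactly the non-negative computable real numbers. This set lies strictly between those found by Lind for $\ZZ$ and by Hochman and Meyerovitch for $\ZZ^2$, which answers a question of Barbieri. We also determine which ideals of Turing degrees are generated by the entropies of SFTs on a finitely generated amenable group with decidable word problem, and obtain infinitely many such groups whose sets of entropies are pairwise incomparable. If decidability is not required, the non-negative reals computable from any given oracle form the set of SFT entropies of some finitely generated amenable group.
\end{abstract}

\medskip
\noindent\textbf{Key words and phrases:} topological entropy, subshifts of finite type, amenable groups, computable numbers, Turing degrees.

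\smallskip
\noindent\textbf{MSC2020:} \textit{Primary:} 37B40, 37B10. \textit{Secondary:} 20F10, 03D78, 20B35.

\section{Introduction}

A subshift of finite type on a group $G$ is the set of all labelings of $G$ by a finite alphabet which obey finitely many local rules. When $G$ is amenable, its topological entropy is the exponential rate at which the number of its patterns grows along F\o lner sets. The countable set $\entsft(G)$ of these entropies measures how much local rules can express on $G$.

Two classical theorems describe this set. Lind~\cite{Lind} proved that $\entsft(\ZZ)$ consists of the non-negative rational multiples of logarithms of Perron numbers. Hochman and Meyerovitch~\cite{HM} proved that $\entsft(\ZZ^d)$, for $d\geq 2$, consists of all non-negative upper semi-computable numbers. The first answer comes from linear algebra, and the second from the ability of tilings of the plane to run Turing machines.

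Barbieri~\cite{Bar} began the study of $\entsft(G)$ for general amenable groups. For finitely generated amenable groups with decidable word problem he showed that $\entsft(G)\subset\entsft(\ZZ^2)$. He proved equality for those which are virtually polycyclic of Hirsch length at least two, direct products of two infinite groups, or infinite branch groups, and he showed that infinite virtually cyclic groups behave like $\ZZ$. Bartholdi and Salo~\cite{BS} later proved equality for the lamplighter group and the solvable Baumslag--Solitar groups. All these groups fall in one of the two classical cases. Barbieri asked whether some infinite, finitely generated amenable group with decidable word problem falls in neither~\cite[Question 6.1]{Bar}, and the corrigendum to his article lists the problem as open. (For locally finite groups, see~\cite{Ray}.)

In this article we answer the question by giving a third complete characterization.

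{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
There is a finitely generated amenable group $G$ with decidable word problem such that $\entsft(G)$ is the set of non-negative computable real numbers. In particular,
\[\entsft(\ZZ)\subsetneq\entsft(G)\subsetneq\entsft(\ZZ^2).\]
\end{theorem}\addtocounter{theorem}{-1}}

The entropy of an SFT was known to be computable under dynamical hypotheses such as strong irreducibility~\cite{HM,HP}. On our group no hypothesis is needed. The two halves of the theorem pull in opposite directions: since every computable number occurs, no single algorithm can compute the entropies of all $G$-SFTs, although each of them must be computed by some algorithm.

The group is an extension of a locally finite group by $\ZZ$, built from a tower of finite groups $A_0\le A_1\le\cdots$. Invariant measures on $G$-subshifts correspond to compatible sequences of finite measures, one for each level. In Section~\ref{sec:towers} we show how to add a level so that two things happen at once (Theorem~\ref{thm:extension}). A prescribed finite list of measures extends to the new level. On the other hand, the new finite group has no colorings of a certain kind other than those which come from the list. The second property rests on a rigidity statement for colorings of products of alternating groups (Proposition~\ref{prop:rigid}).

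In Section~\ref{sec:char} we use this to bound the frequency of a symbol in a sequence of SFTs $Z_q$ by prescribed thresholds $\beta_q$. The computation of $\beta_q$ is thus carried by the relations of the group, and no Turing machine is drawn inside a configuration. We then show that an arbitrary SFT is sensitive to only finitely many thresholds, and that its entropy can be computed from them.

In Section~\ref{sec:cons} we vary the thresholds and find all possibilities for the computational strength of the entropies on a group.

{\renewcommand{\thetheorem}{\ref{thm:ideals}}
\begin{theorem}
An ideal of Turing degrees is generated by the elements of $\entsft(G)$, for some finitely generated amenable group $G$ with decidable word problem, if and only if it is generated by a uniformly computably enumerable sequence of sets. In that case $G$ can be chosen so that $\entsft(G)$ contains every non-negative computable number.
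\end{theorem}\addtocounter{theorem}{-1}}

It follows that infinitely many pairwise incomparable sets of entropies lie between $\entsft(\ZZ)$ and $\entsft(\ZZ^2)$ (Corollary~\ref{cor:antichain}). Relativizing Theorem~\ref{thm:main} gives one exact characterization for each Turing degree (Theorem~\ref{thm:oracle}).

Several ingredients have earlier sources. Groups which are (locally finite)-by-$\ZZ$ and are specified one finite window at a time appear in work of Olshanskii, Osin and Sapir~\cite{OOS}, and embedding an amalgam of finite groups in a finite permutation group goes back to Neumann~\cite{Neu}. Rational solutions of balance equations were used to build finite models of subshifts on free groups by Bowen~\cite{Bow} and Piantadosi~\cite{Pia}. Turning a frequency into an entropy by adding free symbols is taken from~\cite{HM}. That the absence of $4$-cycles in a graph constrains homomorphisms into it from products is the theme of Wrochna's work~\cite{Wro}.

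\section{Preliminaries and notation}

\subsection{Shift spaces and topological entropy}

Let $\Sigma$ be a finite set. As in~\cite{Bar}, a group $G$ acts on $\Sigma^G$ by $(gx)(h)=x(hg)$. A \define{$G$-SFT} is a non-empty set of the form
\[X=\{x\in\Sigma^G : (gx)|_K\in\mathcal{A}\text{ for all }g\in G\},\]
where $K\subset G$ is a finite \define{window} and $\mathcal{A}\subset\Sigma^K$. Write $L_F(X)=\{x|_F:x\in X\}$. If $(F_n)$ is a left F\o lner sequence, then
\[\htop(G\act X)=\lim_{n\to\infty}\frac{\log|L_{F_n}(X)|}{|F_n|}.\]
Logarithms are natural. Taking products shows that $\entsft(G)$ is closed under addition.

Let $H$ denote Shannon entropy. For an invariant probability measure $\mu$ on $X$, let $\mu_n$ be the law of $x|_{F_n}$. By the variational principle and upper semicontinuity of entropy, there is an ergodic $\mu$ with $H(\mu_n)/|F_n|\to\htop(G\act X)$, called a \define{measure of maximal entropy}; see~\cite{KL}. For probability measures on a finite set $P$ we put $\|\nu-\lambda\|=\max_{B\subset P}|\nu(B)-\lambda(B)|$. Fano's inequality gives
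\begin{equation}\label{eq:fano}
|H(\nu)-H(\lambda)|\le\|\nu-\lambda\|\log|P|+\log 2.
\end{equation}

\subsection{Computability}

A real number is \define{computable} if an algorithm approximates it to any requested precision. It is \define{upper semi-computable} if it is the infimum of a computable sequence of rationals. A sequence of reals is \define{uniformly} upper semi-computable if one algorithm serves for all its terms, and likewise for a uniformly computably enumerable (c.e.) sequence of sets. The Turing degree of a real number is that of the set of rationals above it. The \define{ideal} generated by a family of sets or reals consists of the degrees computable from finitely many of its members. See~\cite{Soa} for background.

\subsection{Permutation groups}

If $B\subset\Omega$ are finite sets, we view $\Alt(B)$ as a subgroup of $\Sym(\Omega)$. We use the following standard facts; see~\cite{DM}.
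\begin{enumerate}[(F1)]
\item If $B,B'$ intersect and have at least three points each, then $\Alt(B)$ and $\Alt(B')$ generate $\Alt(B\cup B')$. A $2$-transitive group containing a $3$-cycle contains the alternating group.
\item For $j\ge7$ the group $\Alt(j)$ is simple, acts trivially on every set with fewer than $j$ points, and each of its automorphisms is conjugation by a unique element of $\Sym(j)$. For $j\geq 9$ it is generated by an element of order $2$ and one of order $3$~\cite{Mil}.
\item A subgroup of a finite product of non-abelian finite simple groups which maps onto every factor is the whole product, unless two of its projections have the same kernel~\cite{Sco}.
\end{enumerate}
Note also that a group generated by elements of order $3$ acts by even permutations on every finite invariant set.

\section{Towers of finite groups}\label{sec:towers}

\subsection{Towers and stationary measures}

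\begin{definition}
A \define{tower} is a finite or infinite chain of finite groups $A_0\le A_1\le\cdots$, with elements $a_n,b_n\in A_n$ of order $3$, such that $A_n=\langle a_0,b_0,\dots,a_n,b_n\rangle$ and, for $n\ge1$, the assignment $a_i\mapsto a_{i+1}$, $b_i\mapsto b_{i+1}$ extends to an injective homomorphism $s\colon A_{n-1}\to A_n$. We put
\[U_n=\langle a_0,\dots,a_n\rangle,\qquad V_n=\langle b_0,\dots,b_n\rangle.\]
\end{definition}

Throughout, $Y$ and $Y'$ stand for either of the letters $U$ and $V$.

Given an infinite tower, renumber the generators of $A_{2j}$ from $-j$ to $j$. Then $s$ embeds $A_{2j}$ in $A_{2j+2}$ and respects the new names. The union is a locally finite group $A_\ZZ=\langle a_i,b_i:i\in\ZZ\rangle$, and shifting indices is an automorphism of it. The \define{group of the tower} is
\[G=A_\ZZ\rtimes\langle t\rangle,\qquad t^{-1}a_it=a_{i+1},\quad t^{-1}b_it=b_{i+1}.\]
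It is elementary amenable and generated by $a=a_0$, $b=b_0$ and $t$. A word in the $a_i,b_i$ is trivial if and only if a shift of it with indices in $[0,n]$ is trivial in $A_n$. So $G$ has decidable word problem whenever the tower is computable.

Let $F_n=\{t^ig:0\le i\le n,\ g\in A_n\}$. As $at^i=t^ia_i$ and $bt^i=t^ib_i$, we have $aF_n=bF_n=F_n$, and so $(F_n)$ is a left F\o lner sequence. The sets $F_{2j}t^{-j}$ increase to $G$; hence every SFT can be defined with window $F_n$ for all large $n$. If $n+1$ divides $n'+1$, then $F_{n'}$ is a disjoint union of right translates of $F_n$.

The next notions make sense for finite towers too, reading $t^ig$ as a formal symbol. A \define{pattern of level $n$} is an element $p\in\Sigma^{F_n}$. The group $A_n$ acts by $(hp)(t^ig)=p(t^igh)$. For $n\geq 1$ we define two patterns of level $n-1$ by
\[\ell(p)(t^ig)=p(t^ig),\qquad r(p)(t^ig)=p(t^{i+1}s(g)).\]
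Thus $\ell(gp)=g\ell(p)$ and $r(s(g)p)=gr(p)$ for $g\in A_{n-1}$, and $r(x|_{F_n})=(tx)|_{F_{n-1}}$ for $x\in\Sigma^G$. The \define{middle} of a pattern $P$ of level $n+1$ is $\md(P)=r(\ell(P))=\ell(r(P))$.

\begin{definition}
A \define{stationary measure of level $n$} is an $A_n$-invariant probability measure $\nu$ on $\Sigma^{F_n}$ with $\ell_*\nu=r_*\nu$. This common image is its \define{marginal} $\nu'$. A \define{support of level $n$} is the support $S$ of such a measure. Its \define{states} are the elements of $\ell(S)=r(S)$, and $\Pi(S)$ is the rational polytope of stationary measures carried by $S$.
\end{definition}

Marginals of stationary measures are stationary, and a union of supports is a support. An invariant measure $\mu$ on $\Sigma^G$ gives stationary measures $\mu_n$ with $\mu_{n+1}'=\mu_n$. Conversely, every such sequence comes from an invariant measure. Indeed, give $(t^{-j}x)|_{F_{2j}}$ the law $\mu_{2j}$. Then $(t^kx)|_{F_n}$ has law $\mu_n$ for all $k$ and $n$, so the resulting measure is $t$-invariant. It is $a$-invariant because $t^{-j}a=a_jt^{-j}$, and similarly $b$-invariant.

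One level of an invariant measure already bounds the entropy of an SFT from below.

\begin{lemma}\label{lem:lower}
Let $X\subset\Sigma^G$ be an SFT with window $K$, and let $\partial F_n=\{g\in F_n:KK^{-1}g\not\subset F_n\}$. For every invariant probability measure $\mu$ on $X$ and every $n$,
\[\htop(G\act X)\ge\frac{H(\mu_n)-|\partial F_n|\log|\Sigma|}{|F_n|}.\]
\end{lemma}

\begin{proof}
For $p\in L_{F_n}(X)$, let $m(p)$ count the patterns in $L_{F_n}(X)$ which agree with $p$ on $\partial F_n$. A translate $Kg$ which meets $F_n\setminus\partial F_n$ lies in $F_n$. So an occurrence of $p$ in a point of $X$ can be replaced by any of these patterns without leaving $X$. If $F_{n'}$ is the disjoint union of the sets $F_ng_j$, it follows that $\log|L_{F_{n'}}(X)|\ge\sum_j\log m((g_jx)|_{F_n})$ for all $x\in X$. Integrating and letting $n'$ grow, we get $|F_n|\htop(G\act X)\ge\int\log m\,d\mu_n$. Conditioning on the symbols in $\partial F_n$ gives $H(\mu_n)\le|\partial F_n|\log|\Sigma|+\int\log m\,d\mu_n$.
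\end{proof}

\begin{definition}
Let $S$ be a support of level $n$. Its \define{$Y$-classes} are the classes of the equivalence relation on states generated by
\[\ell(p)\sim\ell(yp)\quad\text{and}\quad r(p)\sim r(yp)\qquad(p\in S,\ y\in Y_n).\]
Its \define{components} are the classes of the equivalence relation generated by those for $U$ and for $V$.
\end{definition}

Each $Y$-class is $Y_{n-1}$-invariant and each component is $A_{n-1}$-invariant. We apply terms defined for supports to stationary measures as well, by way of their supports.

\subsection{Colorings and good towers}

For $q\ge3$, let $\Gamma_q$ be the bipartite graph whose edges are the pairs $e=(e_U,e_V)$, where $e_V$ is a two-element subset of $\{1,\dots,q\}$ and $e_U\in e_V$. It is connected and has no $4$-cycle. A finite indexed family of edges is \define{$Y$-spread} if its members have a common $Y$-endpoint, every edge at that endpoint occurs, and no edge occurs for more than half of the indices.

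A \define{$q$-coloring} of $A_n$ is a map $c$ from $A_n$ to the edges of $\Gamma_q$ such that $c(yg)_Y=c(g)_Y$ for both $Y$ and all $y\in Y_n$, $g\in A_n$. We identify it with the pattern $t^ig\mapsto c(g)$. Its \define{density} is the proportion of $g\in A_n$ with $c(g)_U=1$.

\begin{definition}
Let $q\ge5$ and $n>q^2$.
\begin{enumerate}
\item A $q$-coloring $c$ of $A_{n+1}$ is \define{balanced} if the family $(c(s(y)g))_{y\in Y_{q^2}}$ is $Y$-spread for both $Y$ and all $g\in A_{n+1}$.
\item A \define{$q$-map} of a support $S$ of level $n$ is a map $f$ from a component $E$ of $S$ to the edges of $\Gamma_q$ such that, for both $Y$, the endpoint $f_Y$ is constant on $Y$-classes and $(f(yp))_{y\in Y_{q^2}}$ is $Y$-spread for all $p\in E$.
\end{enumerate}
For $\nu\in\Pi(S)$ with $\nu'(E)>0$, we put $\dens(f,\nu)=\nu'(f_U=1\mid E)$. By convention there are no $q$-maps when $q<5$ or $n\le q^2$.
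\end{definition}

If a support consists of $q$-colorings, then $p\mapsto p(1)_Y$ is constant on its $Y$-classes. We call the support \define{$q$-tight} if moreover every edge of $\Gamma_q$ occurs as some $p(1)$ and, for both $Y$, the $Y$-classes are exactly the level sets of this function.

\begin{lemma}\label{lem:maps}
Let $f$ be a $q$-map, defined on a component $E$ of a support $S$ of level $n$.
\begin{enumerate}[(1)]
\item The map $f$ is onto. In particular $S$ has at least $q$ different $U$-classes.
\item If $\nu\in\Pi(S)$ and $\nu'(E)>0$, then $\dens(f,\nu)$ is an average of densities of $q$-maps of $\supp\nu$.
\item If $\lambda$ is stationary of level $n+1$ and $\supp\lambda'=S$, then $\dens(f,\lambda')$ is an average of densities of balanced $q$-colorings of $A_{n+1}$.
\item If $S$ is $q_0$-tight, then $q=q_0$ and $f(p)_U=\varphi(p(1)_U)$ for a permutation $\varphi$ of $\{1,\dots,q\}$.
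\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along with any edge, the image contains all edges adjacent to it, and $\Gamma_q$ is connected.

(2) Every class or component of $\supp\nu$ lies in one of $S$. So $f$ restricts to a $q$-map on each component of $\supp\nu$ contained in $E$.

(3) For $P\in\supp\lambda$ and $y\in Y_n$ we have $\md(yP)=r(y\ell(P))$ and $\md(s(y)P)=\ell(yr(P))$. Hence the $Y$-class of $\md(P)$ is invariant under $Y_{n+1}$, and its component is invariant under $A_{n+1}$. Also $\md(s(g)P)=g\md(P)$ for $g\in A_{n-1}$. So if $\md(P)\in E$, then $g\mapsto f(\md(gP))$ is a balanced $q$-coloring. By invariance of $\lambda$, the mean of its density given $\md(P)\in E$ is $\dens(f,\lambda')$.

(4) There is only one component, and $f(p)_U=\varphi(p(1)_U)$ for some map $\varphi$, which is onto by (1). Given $i\ne j$, take a state $p$ with $p(1)_V=\{i,j\}$. For $y\in V_{q^2}$ we have $(yp)(1)_U\in\{i,j\}$, while $f(yp)_U$ takes two values. Thus $\varphi(i)\neq\varphi(j)$.
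\end{proof}

At level $n$ we work over the alphabet $\Sigma_n=\{1,\dots,n+5\}$, and we identify the edges of $\Gamma_q$ with $1,\dots,q(q-1)$. A support then has at most
\[k_n=(n+5)^{|F_{n-1}|}\]
states. Note that $k_n\ge|A_{n-1}|$. The following conditions keep the construction going.

\begin{definition}
A tower $A_0\le\dots\le A_n$ with $n\ge1$ is \define{good} if the following hold for all $Y,Y'$.
\begin{enumerate}[(G1)]
\item $Y_n$ acts trivially on every set with at most $k_n$ points.
\item $Y_n$ has trivial centralizer in $A_n$.
\item If $g\in A_{n-1}$, $h\in\{g,s(g)\}$ and $hY_nh^{-1}\le Y'_n$, then $Y=Y'$ and $g\in Y_{n-1}$.
\item There is a homomorphism $g\mapsto\bar g$ from $A_n$ onto some $\Alt(W_n)$ with $\bar a_i=\bar b_i$ for all $i$, and there is $\tau\in\Sym(W_n)$ with $\tau\bar a_i\tau^{-1}=\bar a_{i+1}$ for $i<n$. The group $\langle\bar a_1,\dots,\bar a_n\rangle$ has a fixed point and at least four orbits.
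\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
There is a good tower $A_0\le A_1$.
\end{lemma}

\begin{proof}
Let $|W_1|=6^{36}+1$. By (F2), $\Alt(W_1)$ is generated by an element $\bar a_0$ of order $3$ and an involution $\tau$. Put $\bar a_1=\tau\bar a_0\tau$. The subgroup $\langle\bar a_0,\bar a_1\rangle$ is normal, so it is $\Alt(W_1)$. In particular some point $w$ is moved by both generators. Add a point $\bullet$, let $\gamma$ be the transposition $(w\ \bullet)$, and in $\Alt(W_1)\times\Alt(W_1\cup\{\bullet\})$ put
\[a_i=(\bar a_i,\bar a_i),\qquad b_i=(\bar a_i,\gamma\bar a_i\gamma)\qquad(i=0,1).\]
Some permutation of $W_1$ fixes $w$ and conjugates $\bar a_0$ to $\bar a_1$, so this defines a tower. Condition (G4) holds, with a fixed point because $3$ does not divide $|W_1|$. The elements $a_0$ and $b_0$ agree outside an invariant set of four points. Hence $|A_0|\le36$ and $k_1<|W_1|$, which gives (G1).

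If $(h,h')$ conjugates $U_1$ into $U_1$, then $h'=h$, so it lies in $U_1$. If it conjugates $U_1$ into $V_1$, then $h'=\gamma h$, which parity forbids. Conjugation by $(1,\gamma)$ exchanges $U_1$ and $V_1$, so the same holds with their roles reversed. This proves (G2). It also proves (G3), because the first projection is injective on $Y_1$ and maps $A_0$ and $s(A_0)$ onto $\langle\bar a_0\rangle$ and $\langle\bar a_1\rangle$.
\end{proof}

Let $w$ be a positive rational probability vector on the edges of $\Gamma_q$. The \define{star measure} of $w$ at level $n$ is the law of the following random $q$-coloring. Choose an edge with law $w$, and choose one of its endpoints by a fair coin; call it the center. If the center is a $U$-endpoint, give each coset $V_ng$ an independent edge, with law $w$ conditioned on containing the center. If it is a $V$-endpoint, do the same with the cosets $U_ng$. The symbol at $1$ has law $w$.

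\begin{lemma}\label{lem:star}
At the top level of a good tower, star measures are stationary and $q$-tight.
\end{lemma}

\begin{proof}
Invariance under $A_n$ is clear. By (G3), $Y_n\cap A_{n-1}=Y_{n-1}$ and $Y_n\cap s(A_{n-1})=s(Y_{n-1})$. So the images under $\ell$ and $r$ both equal the star measure at level $n-1$.

We prove tightness for $U$; the case of $V$ is symmetric. Let $p,\tilde p$ be outcomes with the same center which differ on just one coset $Y_ng$, and assume that $Y=V$ or $g\notin U_n$. We claim that $\ell(p)$ and $\ell(\tilde p)$ lie in one $U$-class. They are equal if the coset misses $A_{n-1}$, so let $g\in A_{n-1}$. By (G3), right multiplication by $U_n$ does not fix $Y_ng$. By (G1), its orbit then contains more than $|A_{n-1}|$ cosets, so some $Y_ngu^{-1}$ with $u\in U_n$ misses $A_{n-1}$. Thus $\ell(up)=\ell(u\tilde p)$, which proves the claim.

Changing one coset at a time, we see that every state $p$ is equivalent to the constant state with value $p(1)$, and that two constant states with the same $U$-endpoint are equivalent.
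\end{proof}

\subsection{Colorings which depend on one point}

Let $\Omega$ be a finite set with two partitions, into \define{$U$-blocks} and into \define{$V$-blocks}. A \define{cell} is a non-empty intersection of a $U$-block and a $V$-block. Let $D_Y$ be the product of the alternating groups of the $Y$-blocks, and let $Q=\langle D_U,D_V\rangle$.

\begin{proposition}\label{prop:rigid}
For both $Y$, let $B_Y\le D_Y$ be generated by elements of order $3$, and put $B=\langle B_U,B_V\rangle$. Suppose that for some $N\ge3$ all $B$-orbits have at most $N$ points, and every cell meets at least $N(N+5)$ of them. Let $c=(c_U,c_V)$ map $Q$ to the edges of a bipartite graph without $4$-cycles. Suppose that for both $Y$ and all $g\in Q$,
\begin{enumerate}[(i)]
\item $c_Y$ is constant on $D_Yg$;
\item $c$ takes no value on more than half of $B_Yg$.
\end{enumerate}
Then there is $\omega_0\in\Omega$ such that, for both $Y$, $c_Y(g)$ depends only on the $Y$-block of $g\omega_0$.
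\end{proposition}

\begin{proof}
A \define{$Y$-move at $g$} is an element $\gamma\in g^{-1}D_Yg$. It is \define{active} if $c(g\gamma)\ne c(g)$. The $Y$-moves at $g$ and at $g\gamma$ are the same. Let $Z\le D_U\cap D_V$ be the product of the alternating groups of the cells. By (i), for $z\in Z$ the moves, and the active moves, at $g$ and at $zg$ are the same.

\smallskip\noindent\emph{Step 1: disjoint moves.} Let $\gamma$ be a $U$-move and $\delta$ a $V$-move at $g$, with disjoint supports. They commute, so $\delta$ is a $V$-move at $g\gamma$ and $\gamma$ is a $U$-move at $g\delta$. The values of $c$ at $g,g\gamma,g\gamma\delta,g\delta$ therefore have the form $(x,y),(x,y'),(x',y'),(x',y)$. As there is no $4$-cycle, $\gamma$ and $\delta$ are not both active at $g$. Moreover $\delta$ is active at $g$ if and only if it is active at $g\gamma$, and symmetrically.

\smallskip\noindent\emph{Step 2: active moves inside one orbit.} For a $B$-orbit $O$, let $B_Y^O$ be the restriction of $B_Y$ to $O$, extended by the identity. It preserves the $Y$-blocks and acts on them by even permutations, so it lies in $D_Y$. Fix $O$, and put $B'_Y=B_Y^O$ and $B''_Y=\prod_{\tilde O\ne O}B_Y^{\tilde O}$. Let $I'_Y(g)$ be $1$ if $c$ is not constant on $B'_Yg$ and $0$ otherwise, and define $I''_Y$ likewise. Step 1 gives
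\begin{equation}\label{eq:ind}
I'_U+I''_V\le1,\qquad I''_U+I'_V\le1.
\end{equation}
View $c$ on a coset $B'_YB''_Yg$ as a matrix. The means $p',p''$ of $I'_Y,I''_Y$ on this coset are the proportions of non-constant rows and columns. If both are less than $1$, then the constant rows and columns share one value, which fills a proportion at least $1-p'p''$ of the matrix. The coset is a union of cosets of $B_Y$, so (ii) gives $p'p''\ge1/2$ and hence $p'+p''>1$. Thus in every case $p'+p''\ge1$, with equality only if $\{p',p''\}=\{0,1\}$. Averaging over $Q$ and comparing with~\eqref{eq:ind}, we get equality on every coset.

Now fix $g$. By (ii), $c$ is not constant on $(\prod_OB_U^O)g$, so it depends on some coordinate $O$. For this orbit $p'>0$, hence $p'=1$, and $c$ is not constant on $B_U^Og$. The same holds for $V$ and some orbit, which equals $O$ by Step 1. Call a set \define{decisive at $g$} if it has at most $N$ points and supports both an active $U$-move and an active $V$-move at $g$. We have shown that $g^{-1}(O)$ is decisive at $g$ for some orbit $O$.

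\smallskip\noindent\emph{Step 3: a common point.} By Step 1, any two sets decisive at $g$ intersect. Let $T\subset\Omega$ have at most $N(N+4)$ points. As cells meet many orbits, there is $z\in Z$ such that $zg$ sends the points of $T$ into distinct $B$-orbits. Step 2 applied to $zg$ gives a set decisive at $g$ which meets $T$ in at most one point. We can thus choose decisive sets $T_1,\dots,T_{N+5}$, each meeting the union of the previous ones in at most one point. Since they intersect pairwise, they have a common point $i$ and are otherwise disjoint.

Consequently, every set of at most $N+4$ points not containing $i$ is disjoint from a decisive set. By Step 1, every active move at $g$ with at most $N$ points in its support moves $i$. No other point has this property, so we may write $i=i(g)$. Note that $i(zg)=i(g)$ for $z\in Z$.

\smallskip\noindent\emph{Step 4: the point does not change.} Let $i=i(g)$, and let $\gamma$ be a $U$-move at $g$ which is a $3$-cycle fixing $i$. It is not active. For any $j\ne i$, a decisive set avoids both $j$ and the support of $\gamma$. The active $V$-move it supports is still active at $g\gamma$ by Step 1, so $i(g\gamma)\ne j$. Such $3$-cycles generate all $U$-moves fixing $i$. By symmetry in $U$ and $V$,
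\begin{equation}\label{eq:fix}
c(g\gamma)=c(g)\text{ and }i(g\gamma)=i(g)\quad\text{for every move $\gamma$ at $g$ which fixes }i(g).
\end{equation}
Next let $\gamma$ be any $Y$-move at $g$, and suppose that $j=i(g\gamma)$ differs from $i$. Choose $\zeta\in g^{-1}Zg$ with $\zeta(i)\ne\gamma(j)$. As the blocks are large, there is a $Y$-move $\eta$ with $\eta(i)=\zeta(i)$ and $\eta(j)=\gamma(j)$. Applying~\eqref{eq:fix} to $\zeta^{-1}\eta$ at $g\zeta$ gives $i(g\eta)=i$. Applying it to $\gamma^{-1}\eta$ at $g\gamma$ gives $i(g\eta)=j$, a contradiction. So $i(g)$ is a constant $\omega_0$ on $Q$.

By~\eqref{eq:fix}, $c(hg)=c(g)$ whenever $h\in D_U\cup D_V$ fixes $g\omega_0$. By (F1), $Q$ is the product of the alternating groups of its orbits, and since no cell is a single point, these elements $h$ generate the stabilizer of $g\omega_0$ in $Q$. So $c(g)$ depends only on $g\omega_0$, and (i) completes the proof.
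\end{proof}

\subsection{Adding a level}

We can now prove our main tool.

\begin{theorem}\label{thm:extension}
Let $A_0\le\dots\le A_n$ be a good tower and $\LL$ a finite set of rational stationary measures of level $n$ over $\Sigma_n$. One can compute a good tower $A_0\le\dots\le A_{n+1}$ and, for each $\nu\in\LL$, a rational stationary measure $\hat\nu$ of level $n+1$ with marginal $\nu$, such that:
\begin{enumerate}[(a)]
\item For every $Y$-class $E$ of $\nu\in\LL$, the group $Y_{n+1}$ is transitive on $\{P\in\supp\hat\nu:\md(P)\in E\}$.
\item If $q\ge5$ and $n>q^2$, then every balanced $q$-coloring of $A_{n+1}$ has density $\dens(f,\nu)$ for some $\nu\in\LL$ and some $q$-map $f$ of $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Add to $\LL$ the star measure $\nu_\star$ of the uniform vector on $\Gamma_3$. It has no $q$-maps by Lemmas~\ref{lem:star} and~\ref{lem:maps}(1), so this does not affect (b). We regard states of different members of $\LL$ as different. Put $C=s(A_{n-1})$.

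\smallskip\noindent\emph{Step 1: a finite model of the measures.} For $\nu\in\LL$, choose patterns $p_1,\dots,p_I$ with empirical distribution $\nu$. Let $\rho^-$ be the action of $A_n$ on $\Theta^\nu=A_n\times\{1,\dots,I\}$ by left multiplication. The map $\pi^-(g,i)=gp_i$ is equivariant and sends the uniform measure to $\nu$.

The group $A_{n-1}$ acts freely on $\Theta^\nu$ in two ways, through $s$ and through the inclusion. The maps $r\pi^-$ and $\ell\pi^-$ are respectively equivariant, and both have law $\nu'$. So the two actions have equally many orbits above each orbit of states. Pair these orbits, and in each pair match two points with the same state. This gives a permutation $\theta$ with $\theta\rho^-(s(g))=\rho^-(g)\theta$ for $g\in A_{n-1}$ and $\ell\pi^-\theta=r\pi^-$. Define a second free action of $A_n$ by $\rho^+(g)=\theta^{-1}\rho^-(g)\theta$. The map $\pi^+=\pi^-\theta$ is equivariant for it, and
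\begin{equation}\label{eq:glue}
\rho^+(g)=\rho^-(s(g))\quad(g\in A_{n-1}),\qquad \ell\pi^+=r\pi^-=:\kappa.
\end{equation}
Let $\Theta$ be the disjoint union of the $\Theta^\nu$, let $M=k_{n+1}+1$, and put $\Xi=\Theta\times\{1,\dots,M\}$. Extend $\rho^\pm$, $\pi^\pm$ and $\kappa$ to $\Xi$ through the first coordinate. For a class or component $E$ write $\Xi_E=\kappa^{-1}(E)$. Set
\[J_Y=\prod_{E\text{ a }Y\text{-class}}\Alt(\Xi_E),\qquad\Delta_Y=\langle\rho^-(Y_n),\rho^+(Y_n)\rangle.\]

\smallskip\noindent\emph{Step 2: rotations.} Let $C$ act on $\Xi$ through $\rho^-$. Given $\xi_1,\xi_2,\xi_3$ in distinct $C$-orbits and with the same state, the associated \define{rotation} is the product of the $3$-cycles $(g\xi_1\ g\xi_2\ g\xi_3)$ over $g\in C$. Let $R$ be the group generated by the rotations. It commutes with $C$, and its orbits are the fibers of $\kappa$. We claim that
\begin{equation}\label{eq:gen}
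\langle\Delta_Y,R\rangle=J_Y.
\end{equation}
Call the left side $J$. By the definition of $Y$-classes, its orbits are the sets $\Xi_E$. It is generated by elements of order $3$, so $J\le J_Y$.

For $O\subset\Theta$, let $J(O)$ be the copy of $\Alt(M)$ acting on the second coordinate of $O\times\{1,\dots,M\}$. If $O$ is a $C$-orbit then $J(O)\le R$, and so $J(\rho^-(y)O)\le J$ for $y\in Y_n$. Also $[J(O),J(\tilde O)]=J(O\cap\tilde O)$. The subgroup $\bigcap_{y\in Y_n}y^{-1}Cy$ is normalized by $Y_n$ and has at most $k_n$ elements, so it is trivial by (G1) and (G2). As $\rho^-$ is free, the sets $\rho^-(y^{-1}Cy)x$ intersect in $\{x\}$. Hence $J(\{x\})\le J$ for all $x\in\Theta$.

By (F1), the maximal sets $P\subset\Xi$ with $|P|\geq 3$ and $\Alt(P)\le J$ now form a partition of $\Xi$. Its parts are permuted by $J$ and are unions of sets $\{x\}\times\{1,\dots,M\}$. A rotation moves at most three points of such a set, so it preserves every part. Thus the parts are unions of fibers of $\kappa$, and each $\nu$ contributes at most $k_n$ of them. By (G1), both $\rho^-(Y_n)$ and $\rho^+(Y_n)$ preserve every part. So the parts are the orbits of $J$, which proves~\eqref{eq:gen}.

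The rest of the construction arranges for two copies of $Y_n$ alone to produce all rotations.

\smallskip\noindent\emph{Step 3: an auxiliary action.} In (G4), let $*$ be a fixed point of $\bar C=\langle\bar a_1,\dots,\bar a_n\rangle$, let $O$ be another orbit, and let $x,y$ be distinct points outside $O\cup\{*\}$. For a large integer $m$ put $W=(W_n\times\ZZ/m\ZZ)\cup\{\infty\}$, and let $\iota\colon\Sym(W_n)\to\Sym(W)$ be the action on the first coordinate, fixing $\infty$. Let $\eta\in\Sym(W)$ send $(o,i)$ to $(o,i+1)$ for $o\in O$, exchange $(*,0)$ with $\infty$, and fix the other points. It commutes with $\iota(\bar C)$. With $\tilde\tau=\eta\,\iota(\tau)$, define two actions of $A_n$ on $W$ by
\[g^-=\iota(\bar g),\qquad g^+=\tilde\tau\,\iota(\bar g)\,\tilde\tau^{-1}.\]
Then $g^+=s(g)^-$ for $g\in A_{n-1}$. Their images are $\iota(\Alt(W_n))$ and its conjugate by $\eta$, and $Y_n$ has the same images as $A_n$.

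These images generate $\Alt(W)$. Indeed, in the group they generate, the stabilizer of $\infty$ contains $\iota(\Alt(W_n))$ and $\eta\,\iota(\Alt(W_n\setminus\{*\}))\,\eta^{-1}$. The latter can send $(x,i)$ into $O\times\{i+1\}$, so the stabilizer is transitive on $W\setminus\{\infty\}$. The point $\infty$ is moved, so the group is $2$-transitive. For $\gamma=(*\ x\ y)$, the element $\iota(\gamma)^{-1}\eta\,\iota(\gamma)\,\eta^{-1}$ is a $3$-cycle. Now apply (F1).

Each of the two actions has $m+1$ orbits, one of them a fixed point, while $C^-$ has at least $4m+1$ orbits.

\smallskip\noindent\emph{Step 4: the new group.} A \define{labeling} is a family $(\sigma_w)_{w\in W}$ in $R$ which is constant on $C^-$-orbits. It defines two free actions of $A_n$ on $\Omega=\Xi\times W$:
\[g^-(\xi,w)=(\rho^-(g)\xi,\ g^-w),\qquad g^+(\xi,w)=(\sigma_{g^+w}\,\rho^+(g)\,\sigma_w^{-1}\xi,\ g^+w).\]
Since $R$ commutes with $C$, equation~\eqref{eq:glue} gives $g^+=s(g)^-$ for $g\in A_{n-1}$. Let $A_{n+1}\le\Sym(\Omega)$ be generated by both actions. Identifying $g$ with $g^-$ and putting $s(g)=g^+$ extends the tower. We shall choose the labeling so that, for both $Y$,
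\begin{equation}\label{eq:wreath}
Y_{n+1}=J_Y^{\,W}\rtimes\Alt(W).
\end{equation}
The inclusion of the left side in the right side always holds.

The free product $\Lambda_Y=Y_n*Y_n$ acts on $W$ and on $\Omega$ by letters $y^-$ and $y^+$, and maps onto $\Delta_Y$ by $\rho=\rho^-*\rho^+$. A word $\lambda$ carries the fiber over $w$ to the fiber over $\lambda w$ by a permutation $\lambda_w\in J_Y$. If all points visited by $w$ as the letters are applied have trivial label, then $\lambda_w=\rho(\lambda)$.

Consider the connected bipartite multigraph whose vertices are the orbits of the two actions on $W$ and whose edges are the points of $W$. Let $T\subset W$ be a spanning tree, so that $|T|=2m+1$, and fix $w_0\in T$. Every $w$ is reached from $w_0$ by a word visiting only $T\cup\{w\}$. By Schreier's lemma, the stabilizer of $w_0$ in $\Lambda_Y$ is generated by words which, starting at $w_0$, visit at most two points outside $T$. For large $m$ this stabilizer maps onto $\Delta_Y$. In fact the kernel of the action on $W$ already does, as the simple group $\Alt(W)$ is larger than $\Delta_Y$.

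For each $Y$, select at most $|\Xi|!$ of these words whose images generate $\Delta_Y$. Give the trivial label to the $C^-$-orbits of the points of $T$ and of the points that the selected words visit. Next, for each $\sigma\in R$, give the label $\sigma$ to one new $C^-$-orbit. Choose the remaining labels, of which there are at least $2m-5|\Xi|!$, independently and uniformly in $R$.

Whatever these last choices, the stabilizer of $w_0$ induces all of $J_Y$ on the fiber over $w_0$. Indeed, it induces $\Delta_Y$ by the selected words. A loop which leaves $T$ by a letter $y^+$ to a point labeled $\sigma$, and returns to $T$ at once by a letter $y^-$, induces an element of $\Delta_Y\sigma\Delta_Y$. Now use~\eqref{eq:gen}.

Let $K_Y$ be the kernel of the action of $Y_{n+1}$ on $W$. For large $m$ the simple group $\Alt(W\setminus\{w_0\})$ is larger than $J_Y$. So $K_Y$ also induces $J_Y$ on the fiber over $w_0$, and by conjugation on every fiber. Suppose that~\eqref{eq:wreath} fails. By (F3), the actions of $K_Y$ on two different sets $\Xi_E\times\{w\}$ and $\Xi_{\tilde E}\times\{\tilde w\}$ have the same kernel, and necessarily $w\ne\tilde w$. Conjugating and using $2$-transitivity on $W$, we find that its actions on all the sets $\Xi_E\times\{w\}$, $w\in W$, have the same kernel.

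Restrict all fiber maps to $\Xi_E$. By (F2) there are $\psi_w\in\Sym(\Xi_E)$, with $\psi_{w_0}=1$, such that $\psi_wk_w\psi_w^{-1}=k_{w_0}$ for all $k\in K_Y$. For $\lambda\in\Lambda_Y$, the permutation $\psi_{\lambda w}\lambda_w\psi_w^{-1}$ conjugates $k_{w_0}$ to $(\lambda k\lambda^{-1})_{w_0}$ for all $k$, so it does not depend on $w$. Hence
\[\psi_{\lambda w}\,\lambda_w\,\psi_w^{-1}=\chi(\lambda)\]
for a homomorphism $\chi\colon\Lambda_Y\to\Sym(\Xi_E)$. Now $\chi$ determines $\psi_w$ for $w\in T$. It then determines every $\psi_w$, using a letter $y^-$ from $T$ to $w$. Finally it determines every $\sigma_w|_{\Xi_E}$, using a letter $y^+$ from $T$ to $w$.

The number of triples $(Y,E,\chi)$ does not depend on $m$, and $R$ acts non-trivially on $\Xi_E$. So~\eqref{eq:wreath} fails with probability $O(2^{-2m})$. Fix $m>k_{n+1}$ and a labeling for which it holds. Both can be found by exhaustive search.

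\smallskip\noindent\emph{Step 5: proof of (a).} On $\Omega$ put $\pi^-(\xi,w)=\pi^-(\xi)$, $\pi^+(\xi,w)=\pi^+(\sigma_w^{-1}\xi)$ and $\kappa(\xi,w)=\kappa(\xi)$. The maps $\pi^\pm$ are equivariant for the actions $g^\pm$, and still $r\pi^-=\ell\pi^+=\kappa$. For $\omega\in\Omega$ define a pattern of level $n+1$ by
\[P_\omega(t^ig)=\begin{cases}\pi^-(g\omega)(t^i)&\text{if }0\le i\le n,\\ \pi^+(g\omega)(t^{i-1})&\text{if }1\le i\le n+1.\end{cases}\]
The two formulas agree where both apply. We have $P_{g\omega}=gP_\omega$, $\ell(P_\omega)=\pi^-(\omega)$ and $r(P_\omega)=\pi^+(\omega)$. Let $\hat\nu$ be the law of $P_\omega$ for $\omega$ uniform in the part of $\Omega$ coming from $\Theta^\nu$. It is stationary with marginal $\nu$. As $\md(P_\omega)=\kappa(\omega)$ and $Y_{n+1}$ is transitive on $\Xi_E\times W$, (a) follows.

\smallskip\noindent\emph{Step 6: proof of (b).} Let $c$ be a balanced $q$-coloring. The group $\Alt(W)$, acting on the second coordinate of $\Omega$, lies in $U_{n+1}\cap V_{n+1}$. So $c$ is invariant under left multiplication by it. Take the sets $\Xi_E\times\{w\}$, for $Y$-classes $E$, as $Y$-blocks. Then $D_Y=J_Y^{\,W}$ and $A_{n+1}=\Alt(W)\,Q$. Let $B_Y=\{\rho^-(s(y))\times\mathrm{id}:y\in Y_{q^2}\}$. Each of these elements differs from $s(y)$ by a left factor in $\Alt(W)$, so $c|_Q$ satisfies (i) and (ii) of Proposition~\ref{prop:rigid}. The $B$-orbits have at most $N=|A_n|$ points, and every cell meets at least $M\ge N(N+5)$ of them.

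Therefore $c(g)=f(\kappa(g\omega_0))$, first on $Q$ and then on $A_{n+1}$. Here $f$ is defined on the component $E$ containing $\kappa(\omega_0)$, which belongs to some $\nu\in\LL$, and $f_Y$ is constant on $Y$-classes. Since $f(y\,\kappa(g\omega_0))=c(s(y)g)$ for $y\in Y_{q^2}$, the map $f$ is a $q$-map. For uniform $g$ the point $g\omega_0$ is uniform on $\Xi_E\times W$, so the density of $c$ is $\dens(f,\nu)$.

\smallskip\noindent\emph{Step 7: the new tower is good.} By~\eqref{eq:wreath}, $Y_{n+1}$ is generated by alternating groups of degree greater than $k_{n+1}$, and it contains the alternating group of each $Y$-block. This gives (G1) and (G2). Step 3 gives (G4), with $W$ and $\tilde\tau$.

For (G3), note that the patterns $P\in\supp\hat\nu_\star$ are $3$-colorings of $A_{n+1}$, because $\ell(gP)$ and $r(gP)$ are $3$-colorings of $A_n$ for all $g\in A_{n+1}$. Let $g\in A_n$, $h\in\{g,s(g)\}$ and $hY_{n+1}h^{-1}\le Y'_{n+1}$. Then $P\mapsto P(h)_{Y'}$ is $Y_{n+1}$-invariant. By (a) and tightness of $\nu_\star$, it is a function of $P(1)_Y$. Applying $\ell$ if $h=g$ and $r$ if $h=s(g)$, we see that $p(g)_{Y'}$ is a function of $p(1)_Y$ on $\supp\nu_\star$. By the definition of a star measure, this forces $Y=Y'$ and $g\in Y_n$.
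\end{proof}

Property (a) prevents new classes from appearing at the next level.

\begin{corollary}\label{cor:heredity}
In Theorem~\ref{thm:extension}, let $\nu\in\LL$ have support $S$. Let $\hat S\supset\supp\hat\nu$ be a support of level $n+1$ whose set of states is $S$.
\begin{enumerate}[(1)]
\item If $E$ is a $Y$-class of $S$, then each of the subsets $\ell^{-1}(E)$ and $r^{-1}(E)$ of $S$ lies in a single $Y$-class of $\hat S$. The same holds for components.
\item If $S$ is $q$-tight, then so is $\hat S$.
\item If $n>q^2$, then the density of any $q$-map of $\hat\nu$ is an average of densities of $q$-maps of $\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $p,\tilde p\in r^{-1}(E)$, choose $P,\tilde P\in\supp\hat\nu$ with $\ell(P)=p$ and $\ell(\tilde P)=\tilde p$. Their middles lie in $E$, so $\tilde P\in Y_{n+1}P$, and $p,\tilde p$ are equivalent. The case of $\ell^{-1}(E)$ is symmetric, and the statement for components follows.

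For (2), the patterns of $\hat S$ are $q$-colorings as in Step 7 above, and (1) identifies the classes. For (3), part (1) shows that a $q$-map of $\hat\nu$ has the form $f\circ\ell$, where $f$ is defined on a union of components of $\nu$ and $f_Y$ is constant on $Y$-classes. As $\ell$ commutes with $A_{n-1}\ge Y_{q^2}$, the restriction of $f$ to each of these components is a $q$-map.
\end{proof}

\section{Characterization of entropies}\label{sec:char}

\subsection{A Cantor set of thresholds}

Only finitely many measures can be extended at each level. We therefore want linear constraints involving the thresholds to hold with a margin known in advance whenever they can hold at all. The following set provides that margin, and is still large enough to encode every computable number.

\begin{lemma}\label{lem:cantor}
There are a compact set $\KK\subset(\frac14,\frac13)$ and a computable sequence $(\lambda_k)$ of rationals in $(0,1)$ with the following properties.
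\begin{enumerate}[(1)]
\item Every sum of between $1$ and $k$ elements of $\KK$, with repetitions allowed, is at distance at least $\lambda_k$ from $\ZZ$. In particular, $\KK$ contains no rational number.
\item There is a non-empty open interval in $(0,\infty)$ in which every computable number equals $\beta\log2+\tilde\beta\log3$ for some computable $\beta,\tilde\beta\in\KK$.
\item The computable points of $\KK$ can be listed as a uniformly upper semi-computable sequence.
\item For each c.e.\ set $D$ there is $\beta_D\in\KK$ of the same Turing degree, which is upper semi-computable uniformly in an enumeration of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $[\frac{13}{48},\frac{15}{48}]$ the $0$-interval, and let $\lambda_0$ be its length. For $k\ge1$, use the irrationality of $\log2/\log3$ to compute $L_k$ such that every point of $[-1,1]$ is at distance less than $\frac1{16k}$ from some $j\log2+\tilde\jmath\log3$ with integers $|j|,|\tilde\jmath|\le L_k$. Choose an integer $N_k>4(L_k+2)/\lambda_{k-1}$. The \define{$k$-intervals} are those intervals
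\[\tfrac1{N_k}\left[j+\tfrac1{4k},\ j+\tfrac1{2k}\right],\qquad j\in\ZZ,\]
which lie in a $(k-1)$-interval. They are disjoint and have length $\lambda_k=1/(4kN_k)$, and each $(k-1)$-interval contains at least two of them. Let $\KK$ be the set of points which lie in a $k$-interval for every $k$.

(1) If $x$ is such a sum, then $N_kx\in\ZZ+[\frac1{4k},\frac12]$.

(2) Say that a pair of $k$-intervals with centers $x,\tilde x$ \emph{fits} $\alpha$ if $|\alpha-x\log2-\tilde x\log3|<\lambda_k/4$. We claim that a fitting pair of $(k-1)$-intervals contains a fitting pair of $k$-intervals. Move both centers by the same amount, less than $\lambda_{k-1}/4$, to make the error zero. Round both to the nearest point of $\frac1{N_k}(\ZZ+\frac3{8k})$; the error is now less than $1/N_k$. Move them by suitable $j/N_k$ and $\tilde\jmath/N_k$ to make it less than $1/(16kN_k)=\lambda_k/4$. By the choice of $N_k$, the intervals with these centers lie in the original pair. This proves the claim. The numbers fitted at $k=0$ form an open interval. For a computable $\alpha$ in it, a search finds nested fitting pairs, which converge to the required $\beta$ and $\tilde\beta$.

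(3) Read the output of the $e$-th Turing machine as a $1$-interval, then a $2$-interval inside it, and so on, for as long as it has this form. Let $\beta^{(e)}$ be the largest point of $\KK$ in all intervals so obtained. These numbers are uniformly upper semi-computable. Each is computable: either the machine lists infinitely many intervals, or one continues from its last interval by always taking the rightmost one. Every computable point of $\KK$ occurs, since the $k$-interval containing it can be found from an approximation.

(4) At step $k\geq 1$, pass to the leftmost $k$-interval inside the current interval if $k-1\in D$, and to the rightmost one otherwise. The resulting point $\beta_D$ and the set $D$ compute each other. Replacing $D$ by its finite approximations gives approximations of $\beta_D$ from above.
\end{proof}

The next three subsections prove the following result.

\begin{theorem}\label{thm:thresholds}
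Let $(\beta_q)_{q\ge5}$ be a uniformly upper semi-computable sequence in $\KK$. There is a $3$-generated (locally finite)-by-$\ZZ$ group $G$ with decidable word problem such that:
\begin{enumerate}[(1)]
\item $\frac1k\beta_q\log j\in\entsft(G)$ for all $q\ge5$ and all positive integers $j,k$.
\item Every element of $\entsft(G)$ is computable from finitely many of the $\beta_q$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the group}

Fix computable rationals $\frac13>\beta_{q,1}>\beta_{q,2}>\cdots$ with limit $\beta_q$. A stationary measure $\nu$ of level $n$ is \define{admissible} if $\dens(f,\nu)<\beta_{q,n}$ for every $q$ and every $q$-map $f$ of $\nu$. Starting from Lemma~\ref{lem:base}, we obtain $A_{n+1}$ by applying Theorem~\ref{thm:extension} to a list $\LL_n$ of admissible measures, which we now describe.

We first choose a precision. Let $S$ be a support of level $n$ over $\Sigma_n$, with $c(S)\le k_n$ components. Let $f_1,\dots,f_I$ be all its $q$-maps, for all $q$, and let $E_1,\dots,E_I$ be their domains. On $\Pi(S)$ define linear functions
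\[d_i(\nu)=c(S)\,\nu'\big(\{p\in E_i:f_i(p)_U=1\}\big).\]
When all components have equal mass, $d_i(\nu)=\dens(f_i,\nu)$. The set
\[\Phi(S)=\{x\in\RR^I:\text{some }\nu\in\Pi(S)\text{ has }d_i(\nu)\le x_i\text{ for all }i\}\]
is an upward closed rational polyhedron. So we can compute finitely many inequalities $\sum_im_ix_i\ge m_0$ defining it, where $m_0\in\ZZ$ and $m_1,\dots,m_I$ are non-negative integers, not all zero. Let $k\geq 1$ bound $m_1+\dots+m_I$ over all these inequalities and all $S$. Put $\varepsilon_n=\lambda_k/k$ and $\delta_n=\varepsilon_n/(3nk_n)$. By Lemma~\ref{lem:cantor}(1),
\begin{equation}\label{eq:margin}
x\in\Phi(S)\cap\KK^I\quad\Longrightarrow\quad x-(\varepsilon_n,\dots,\varepsilon_n)\in\Phi(S).
\end{equation}

The list $\LL_n$ consists of the following rational measures.
\begin{enumerate}[(L1)]
\item For each support $S$ of level $n$ over $\Sigma_n$, a finite $\delta_n$-dense subset of the set of admissible measures with support exactly $S$. That set is cut out of $\Pi(S)$ by finitely many strict rational linear inequalities, so such a subset can be computed.
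\item If $n\geq 2$, every admissible measure of the form $\hat\nu$ with $\nu\in\LL_{n-1}$.
\item For each $q\ge5$ with $q^2-1\le n$, the two measures $\zeta^0_{q,n}$ and $\zeta^1_{q,n}$ defined below.
\end{enumerate}

For $d\in[\frac14,\frac13]$ define a probability vector on the edges of $\Gamma_q$ by
\[w_d(e)=\frac d{q-1}\quad\text{if }1\in e_V,\qquad w_d(e)=\frac{1-2d}{(q-1)(q-2)}\quad\text{otherwise}.\]
It is affine in $d$. The event $e_U=1$ has mass $d$, and each other value of $e_U$ has mass $(1-d)/(q-1)<d$. Conditioned on any endpoint, every edge at that endpoint has probability in $(0,\frac12]$.

At level $n=q^2-1$, let $\zeta^0_{q,n}$ and $\zeta^1_{q,n}$ be the star measures of $w_d$ for $d=\frac14$ and $d=\beta_{q,n+1}$. At later levels let $\zeta^0_{q,n}=\hat\zeta^0_{q,n-1}$, and let $\zeta^1_{q,n}$ be the convex combination of $\hat\zeta^0_{q,n-1}$ and $\hat\zeta^1_{q,n-1}$ under which the symbol at $1$ has law $w_d$ with $d=\beta_{q,n+1}$. Both coefficients are positive, so $\supp\zeta^0_{q,n}\subset\supp\zeta^1_{q,n}$ at every level. By Lemma~\ref{lem:star} and Corollary~\ref{cor:heredity}(2), these measures are $q$-tight. By Lemma~\ref{lem:maps}(4), they are admissible.

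The tower is computable, so its group $G$ has decidable word problem. Since all listed measures are admissible, Theorem~\ref{thm:extension}(b) and Lemma~\ref{lem:maps}(3) give the following.

\begin{lemma}\label{lem:exclusion}
For $q\geq 5$ and $n>q^2$, every balanced $q$-coloring of $A_{n+1}$ has density less than $\beta_{q,n}$. For every invariant probability measure $\mu$ on a full $G$-shift, all the measures $\mu_n$, $n\geq 1$, are admissible.\qed
\end{lemma}

\subsection{Realization of the thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}(1)]
Let $Z_q$ be the set of maps $x$ from $G$ to the edges of $\Gamma_q$ such that, for all $g\in G$,
\[x(tg)=x(g),\qquad x(ag)_U=x(g)_U,\qquad x(bg)_V=x(g)_V,\]
and $(x(yg))_{y\in Y_{q^2}}$ is $Y$-spread for both $Y$. These are local rules with window $F_{q^2}$. Since $a_i=t^{-i}at^i$, $b_i=t^{-i}bt^i$ and $s(y)=t^{-1}yt$, the restriction of any $x\in Z_q$ to $A_{n+1}$ is a balanced $q$-coloring when $n>q^2$.

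Let $\zeta$ be one of the two star measures listed in (L3) at level $q^2-1$, and let $P\in\supp\hat\zeta$. Then $P$ is a $q$-coloring. By Theorem~\ref{thm:extension}(a) and tightness, for uniform $y\in Y_{q^2}$ the edge $P(y)=(yP)(1)$ has law $w_d$ conditioned on the endpoint $P(1)_Y$. So $P$ obeys all the rules at $g=1$.

For $n\ge q^2$, the iterated marginal of $\zeta^1_{q,n}$ at level $q^2$ is carried by these patterns. A diagonal limit of iterated marginals, as $n\to\infty$, gives an invariant measure on $Z_q$ under which $x(1)_U=1$ has probability $\beta_q$. Let $\alpha_n$ be the largest density of $x|_{A_n}$ over $x\in Z_q$. This measure and Lemma~\ref{lem:exclusion} give $\beta_q\le\alpha_n<\beta_{q,n-1}$ for large $n$. Hence $\alpha_n\to\beta_q$.

Let $X$ be the SFT of triples $(x,u,z)$ of the following kind. The layer $x$ lies in $Z_q$. The layer $u\colon G\to\ZZ/k\ZZ$ satisfies $u(ag)=u(bg)=u(g)$ and $u(tg)=u(g)+1$. The layer $z\colon G\to\{1,\dots,j\}$ is free where $x(g)_U=1$ and $u(g)=0$, and equals $1$ elsewhere. The first two layers have at most $kq^{2|A_n|}$ patterns on $F_n$. So when $k$ divides $n+1$,
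\[j^{\alpha_n|F_n|/k}\le|L_{F_n}(X)|\le kq^{2|A_n|}\,j^{\alpha_n|F_n|/k}.\]
As $|F_n|=(n+1)|A_n|$, we get $\htop(G\act X)=\frac1k\beta_q\log j$.
\end{proof}

\subsection{Computing the entropy of an arbitrary subshift of finite type}

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}(2)]
Let $X\subset\Sigma^G$ be an SFT, let $h=\htop(G\act X)$, and let $\mu$ be an ergodic measure of maximal entropy. Choose $n_0\geq 1$ such that $X$ has window $F_{n_0}$ and, after renaming symbols, $\Sigma\subset\Sigma_{n_0}$. Put $S_{n_0}=\supp\mu_{n_0}$. For $n\ge n_0$, let $S_{n+1}$ be the union of all supports of level $n+1$ whose states lie in $S_n$. Then $S_n$ is a support containing $\supp\mu_n$. Given the finite set $S_{n_0}$, the sequence $(S_n)$ can be computed by linear programming.

\smallskip\noindent\emph{Step 1: the classes stabilize.} We show by induction that every component of $S_n$ has positive $\mu_n'$-mass. This is clear for $n_0$; assume it for $n$. By Lemmas~\ref{lem:exclusion} and~\ref{lem:maps}(2),
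\begin{equation}\label{eq:mu}
\dens(f,\mu_n)<\beta_{q,n}\quad\text{for every $q$-map $f$ of }S_n.
\end{equation}
Mixing $\mu_n$ with a small multiple of a stationary measure with support $S_n$ therefore gives an admissible measure with support $S_n$. By (L1), some $\nu\in\LL_n$ has support $S_n$. Then $\supp\hat\nu\subset S_{n+1}$, so the set of states of $S_{n+1}$ is $S_n$, and Corollary~\ref{cor:heredity}(1) applies. Each component of $S_{n+1}$ contains $\ell^{-1}(E)$ for a component $E$ of $S_n$, and so has positive mass. This completes the induction.

The same corollary shows that the numbers of $U$-classes, $V$-classes and components of $S_n$ do not increase with $n$. Let $q_0$ be the number of $U$-classes of $S_{n_0}$. Choose $n_1>\max(n_0,q_0^2)$ such that all three numbers are constant from $n_1$ on. For $n\ge n_1$, the classes and components of $S_{n+1}$ are exactly the preimages under $\ell$ of those of $S_n$, and also exactly their preimages under $r$.

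In particular, for $n\ge n_1$ a $q$-map $f$ of $S_n$ gives a $q$-map $f\circ\ell$ of $S_{n+1}$ with the same density under $\mu$. Iterating this and using~\eqref{eq:mu} at all later levels, we obtain
\begin{equation}\label{eq:true}
\dens(f,\mu_n)\le\beta_q\quad\text{for every $q$-map $f$ of }S_n.
\end{equation}
By Lemma~\ref{lem:maps}(1), only values $q\le q_0$ occur.

\smallskip\noindent\emph{Step 2: the components have equal mass.} Let $n\ge n_1$. By Step 1 there is a permutation $\theta$ of the components of $S_n$ with $\ell^{-1}(E)=r^{-1}(\theta E)$ in $S_n$. So $\nu'(E)=\nu'(\theta E)$ for all $\nu\in\Pi(S_n)$. For $\mu$-almost every $x$, let $E(x)$ be the component containing $x|_{F_{n-1}}$. Then $E(ax)=E(bx)=E(x)$ and $E(tx)=\theta E(x)$. Since $\mu$ is ergodic and charges every component, $\theta$ is a single cycle. Hence $d_i(\nu)=\dens(f_i,\nu)$ throughout $\Pi(S_n)$.

\smallskip\noindent\emph{Step 3: certificates give lower bounds.} For $n\ge n_1$, call $\nu\in\LL_n$ a \define{certificate} if its support is $S_n$ and $\dens(f,\nu)<\beta_q$ for every $q$-map $f$ of $S_n$.

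Suppose that $j\ge n_1$ and that $\lambda\in\LL_j$ has at most $q_0$ different $U$-classes, with all its $q$-maps of density less than $\beta_q$. By Corollary~\ref{cor:heredity}(1), $\hat\lambda$ also has at most $q_0$ different $U$-classes. Any $q$-map of $\hat\lambda$ thus has $q^2\le q_0^2<j$, and has density less than $\beta_q$ by Corollary~\ref{cor:heredity}(3). So $\hat\lambda$ is admissible, and it lies in $\LL_{j+1}$ by (L2).

By induction, a certificate $\nu$ extends through all levels, and hence to an invariant measure. This measure is carried by $X$, because its patterns of level $n_0$ lie in $S_{n_0}$. Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:low}
h\ge\frac{H(\nu)}{|F_n|}-\frac{|\partial F_n|}{|F_n|}\log|\Sigma|.
\end{equation}

\smallskip\noindent\emph{Step 4: some certificate is close to $\mu_n$.} Let $n\ge n_1$. In the notation used to define $\Phi(S_n)$, put $x_i=\beta_q$ when $f_i$ is a $q$-map. By~\eqref{eq:true} and Step 2, $x\in\Phi(S_n)$. By~\eqref{eq:margin} there is $\lambda\in\Pi(S_n)$ with $d_i(\lambda)\le x_i-\varepsilon_n$ for all $i$. The measure $(1-\frac1n)\mu_n+\frac1n\lambda$ then has $d_i\le x_i-\varepsilon_n/n$.

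A change of at most $\delta_n$ in the measure changes each $d_i$ by at most $k_n\delta_n=\varepsilon_n/(3n)$. One such change gives an admissible measure with support exactly $S_n$. By (L1), a second one gives a measure $\nu\in\LL_n$ with that support. It is a certificate, and $\|\nu-\mu_n\|\le\frac1n+2\delta_n\le\frac2n$.

As translates of $F_n$ tile arbitrarily large sets $F_{n'}$, subadditivity of Shannon entropy gives $h\le H(\mu_n)/|F_n|$. Together with~\eqref{eq:fano}, this yields
\begin{equation}\label{eq:up}
h\le\frac{H(\nu)}{|F_n|}+\frac2n\log|\Sigma|+\frac{\log2}{|F_n|}.
\end{equation}

\smallskip\noindent\emph{Step 5: the algorithm.} The finite data $n_0$, $n_1$, $q_0$ and $S_{n_0}$ are built into the algorithm. The thresholds are irrational, so with access to $\beta_q$ for $5\le q\le q_0$ it can decide which members of $\LL_n$ are certificates. It can therefore compute the largest value $h_n$ of $H(\nu)/|F_n|$ over certificates of level $n$. By~\eqref{eq:low} and~\eqref{eq:up}, $|h-h_n|$ is bounded by a computable sequence tending to zero.
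\end{proof}

We can now deduce the characterization.

\begin{theorem}\label{thm:main}
There is a finitely generated amenable group $G$ with decidable word problem such that $\entsft(G)$ is the set of non-negative computable real numbers. In particular,
\[\entsft(\ZZ)\subsetneq\entsft(G)\subsetneq\entsft(\ZZ^2).\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:thresholds} to the list of all computable points of $\KK$ given by Lemma~\ref{lem:cantor}(3). Every element of $\entsft(G)$ is then computable. Conversely, $0\in\entsft(G)$. If $\alpha>0$ is computable, choose positive integers $j,k$ such that $k\alpha/j$ lies in the interval of Lemma~\ref{lem:cantor}(2). Then
\[\alpha=\tfrac1k\beta_q\log2^j+\tfrac1k\beta_{\tilde q}\log3^j\]
for some $q,\tilde q$, and both terms lie in $\entsft(G)$.

The elements of $\entsft(\ZZ)$ are computable, and $1$ is not among them because $\mathrm{e}$ is transcendental. The set $\entsft(\ZZ^2)$ contains all non-negative computable numbers and also non-computable ones. So both inclusions hold and are strict.
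\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Turing degrees of entropies}

\begin{theorem}\label{thm:ideals}
An ideal of Turing degrees is generated by the elements of $\entsft(G)$, for some finitely generated amenable group $G$ with decidable word problem, if and only if it is generated by a uniformly computably enumerable sequence of sets. In that case $G$ can be chosen so that $\entsft(G)$ contains every non-negative computable number.
\end{theorem}

\begin{proof}
Given $G$, list all finite sets of local rules. To the possibly empty subshift defined by each, adjoin a fixed point on a new symbol. Since $G$ is finitely generated, this gives a computable list of SFTs whose entropies $h_e$ exhaust $\entsft(G)$. These entropies are upper semi-computable by an algorithm which takes the rules as input~\cite[Proposition 4.6 and its proof]{Bar}; see also~\cite{HP}. So the sets of rationals above the $h_e$ are uniformly c.e.

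Conversely, let $(D_e)$ be uniformly c.e. Apply Theorem~\ref{thm:thresholds} to a sequence which interleaves the computable points of $\KK$ with the points $\beta_{D_e}$ of Lemma~\ref{lem:cantor}(4). Every entropy is computable from finitely many $D_e$, and the entropy $\beta_{D_e}\log2$ has the degree of $D_e$. All non-negative computable numbers occur, as in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:antichain}
Every c.e.\ degree is the largest degree of an element of $\entsft(G)$ for some infinite, finitely generated amenable group $G$ with decidable word problem. There are infinitely many such groups whose sets of entropies are pairwise incomparable under inclusion and lie strictly between $\entsft(\ZZ)$ and $\entsft(\ZZ^2)$.
\end{corollary}

\begin{proof}
For a c.e.\ degree $\mathbf d$, let $G_{\mathbf d}$ be the group built in Theorem~\ref{thm:ideals} from a constant sequence of degree $\mathbf d$. Its set of entropies lies between $\entsft(\ZZ)$ and $\entsft(\ZZ^2)$ and has largest degree $\mathbf d$. So $\entsft(G_{\mathbf d})\subset\entsft(G_{\mathbf e})$ implies $\mathbf d\le\mathbf e$. By the Friedberg--Muchnik method there are infinitely many pairwise incomparable c.e.\ degrees~\cite[Chapter VII]{Soa}. The corresponding sets of entropies are incomparable, and hence none equals either extreme.
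\end{proof}

\subsection{Groups with arbitrary word problem}

\begin{theorem}\label{thm:oracle}
For every set $D\subset\NN$ there is a finitely generated amenable group $G$, with word problem computable from $D$, such that $\entsft(G)$ is the set of non-negative reals computable from $D$.
\end{theorem}

\begin{proof}
Keep the set $\KK$, and give every algorithm in Section~\ref{sec:char} the oracle $D$. The proof of Lemma~\ref{lem:cantor}(3) lists the points of $\KK$ computable from $D$, and the resulting tower is computable from $D$. The proof of Theorem~\ref{thm:thresholds}(2) computes each entropy from the tower, its lists and finitely many thresholds, hence from $D$. The proof of Lemma~\ref{lem:cantor}(2) computes $\beta$ and $\tilde\beta$ from $\alpha$. So every non-negative real computable from $D$ is attained, as in Theorem~\ref{thm:main}.
\end{proof}

\section{Final remarks}

The algorithm in Theorem~\ref{thm:thresholds}(2) uses finite data which we did not extract from the local rules. This is unavoidable for the group of Theorem~\ref{thm:main}. An algorithm valid for all its SFTs would give a uniformly computable list of all non-negative computable numbers, and diagonalization shows that there is no such list.

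That group admits no translation-like action of $\ZZ^2$, since by~\cite[Section 3.3]{Bar} such an action would place a translate of $\entsft(\ZZ^2)$ inside $\entsft(G)$. Our results therefore do not bear on the conjecture stated in the corrigendum to~\cite{Bar}.

The construction imposes new relations at every level and uses alternating groups of unbounded degree. The classical dichotomy might still hold in more restricted classes.

\begin{question}
Let $G$ be a finitely generated amenable group with decidable word problem which is not virtually cyclic. If $G$ is finitely presented, or if $G$ is solvable, must $\entsft(G)=\entsft(\ZZ^2)$?
\end{question}

\begin{question}
If $G$ is a finitely generated amenable group and $\entsft(G)=\entsft(\ZZ)$, must $G$ be virtually cyclic?
\end{question}

\end{document}
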